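\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand\ep{\varepsilon}
\newcommand\fp{\mathfrak p}
\newcommand\fg{\mathfrak g}
\newcommand\bC{\mathbb C}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ext{\textstyle\bigwedge}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\half{\tfrac12}
\newcommand\case[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title[Root-theoretic Young diagrams and polyvector fields]{Root-theoretic Young diagrams and polyvector fields: flag varieties of higher Picard rank}
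\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14F17}
\keywords{Root-theoretic Young diagrams, adjoint varieties, Hochschild cohomology}

\begin{abstract}
We classify the flag varieties $G/P$ of Picard rank at least two whose bundles of polyvector fields have no higher cohomology. The general picture was left open by P.~Belmans-M.~Smirnov. Our answer is complete in types $A$ and $C$, for all simple $G$ of rank at least $7$, and for all full flag varieties. Nine varieties, with $G$ of rank $4$, $5$ or $6$, remain undecided.

The obstructions come from Bott's theorem and are stated as hook lengths in the root-theoretic Young diagrams that D.~Searles-A.~Yong attach to the adjoint variety of $G$. The vanishing theorems, which give new infinite families in each classical type, rest mainly on invariant theory and a hidden action of $\mathfrak{sl}_2$.
\end{abstract}

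\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
This paper is about the question:
\begin{quote}
Which flag varieties $X$ have $H^q(X,\bigwedge^pT_X)=0$ for all $p\geq 0$ and all $q>0$?
\end{quote}

Let $G$ be a simple, simply connected complex group with Weyl group $W$. Number the simple roots $\alpha_i$ as in Bourbaki, and let $\Delta$ be the set of nodes. Let $B$ be the Borel subgroup of the \emph{negative} roots. A set $I\subseteq\Delta$ of {\bf marked} nodes defines a parabolic subgroup $P\supseteq B$, and $X=G/P$ has Picard rank $|I|$. Its tangent bundle comes from the $P$-module $T=\fg/\fp$, whose weights are the positive roots that involve a marked node.

The groups $H^q(X,\bigwedge^pT_X)$ are the summands of the Hochschild cohomology of $X$. P.~Belmans-M.~Smirnov \cite{BS} call $X$ {\bf Hochschild global} (below, just {\bf global}) if those with $q>0$ vanish. They report that this was once expected of every flag variety. A product is global if and only if its factors are, so nothing is lost by taking $G$ simple.

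For maximal $P$, it is shown in \cite{BS} that the (co)minuscule and (co)adjoint varieties are global, and conjectured that there are essentially no others. A.~Fonarev \cite{Fonarev} proved this for most isotropic Grassmannians; see also \cite{Belmans}.

Our subject is the complementary case $|I|\geq2$, for which \cite{BS} offers no conjecture. To our knowledge, a single infinite family had been decided: the adjoint variety $Fl(1,n-1;n)$ is global \cite[Theorem~A]{BS}. The rest was computer calculation. N.~Hemelsoet-R.~Voorhaar \cite{HV} found that every $G/P$ is global if $G$ has rank at most $3$ or type $A_4$. Calculations of A.~Knutson-T.~Schedler (see \cite[Remark~2.2]{NS}) and of \cite{BS} found higher cohomology on $G/B$ in types including $A_5$, $D_5$ and $F_4$. S.~Jeralds \cite{Jeralds} studied which representations occur for $G/B$, in all degrees together.

Our main result is:

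\begin{Theorem}\label{thm:main}
Let $|I|\geq 2$, and consider $I$ up to diagram automorphisms. Exclude the nine cases
\begin{equation}\label{eqn:nine}
\begin{gathered}
B_4:\ \{2,3\},\ \{2,4\},\ \{1,2,4\},\ \{2,3,4\};\qquad D_4:\ \{1,2,4\};\\
D_5:\ \{2,5\},\ \{1,2,5\};\qquad F_4:\ \{1,4\};\qquad E_6:\ \{1,2\}.
\end{gathered}
\end{equation}
Then $G/P$ is Hochschild global if and only if it appears in this table.
\begin{center}\upshape
\begin{tabular}{|l|l|}\hline
$A_{n-1}$ & $I\subseteq\{1,k,n-1\}$ or $I\subseteq\{1,k,k+1\}$ for some $k$,\\
& or $I\subseteq\{1,2,3,n-1\}$\\ \hline
$B_n$ & $\{1,2\}$, $\{1,n\}$, $\{n-1,n\}$; also $\{1,2,3\}$ if $n=3$\\ \hline
$C_n$ & $I\subseteq\{1,2,n\}$\\ \hline
$D_n$ & $\{1,2\}$, $\{1,n\}$, $\{n-1,n\}$\\ \hline
$G_2$ & $\{1,2\}$\\ \hline
\end{tabular}
\end{center}
\end{Theorem}

We do not decide the cases (\ref{eqn:nine}). Each is a finite calculation of the kind done in \cite{HV}. We quote \cite{HV} for the full flag varieties of $B_3$ and $G_2$, and nothing else in the proof uses a computer.

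\begin{Corollary}
The variety $G/B$ is global if and only if $G$ has rank at most $3$ or type $A_4$. A global $G/P$ with $G$ simple has Picard rank at most $4$.
\end{Corollary}

\begin{Corollary}
The two-step flag variety $Fl(k,l;n)$ is global if and only if $k=1$, $l=k+1$ or $l=n-1$.
\end{Corollary}

We state our nonvanishing criterion in the language of D.~Searles-A.~Yong \cite{SY}, who draw the Schubert classes of an adjoint variety as inversion sets, and treat these as Young diagrams. There the diagrams serve to multiply classes. Here they receive hook lengths, and the diagrams of one variety detect cohomology on the other flag varieties of $G$. Reading Bott's theorem through hook lengths is D.~Snow's method for Grassmannians \cite{Snow}, and the use of heights of roots as hook lengths goes back to D.~Peterson and R.~Proctor.

\subsection{Definition of hook lengths; main theorem for nonvanishing}
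Scale the invariant form so that long roots have squared length $2$. Let $\widetilde\alpha$ be the highest root and $\rho$ the half sum of the positive roots, and write $w\cdot\nu=w(\nu+\rho)-\rho$.

The Schubert classes of the adjoint variety correspond to the long roots $\beta$, through the shortest $w\in W$ with $w\widetilde\alpha=\beta$. The {\bf root-theoretic Young diagram}, or {\bf shape}, of $\beta$ is the inversion set $\overline\lambda(\beta)$ of $w$. It lies in the poset $\{\gamma>0:(\gamma,\widetilde\alpha)>0\}$. As recalled in \cite{SY}, it is a lower order ideal together with, possibly, $\widetilde\alpha$. It contains $\widetilde\alpha$ exactly when $\beta<0$.

The map $\gamma\mapsto\alpha=-w\gamma$ identifies the boxes of $\overline\lambda(\beta)$ with the positive roots $\alpha$ such that $(\alpha,\beta)<0$. Give such a box the {\bf hook length}
\[h(\alpha)=-(\rho,\alpha)/(\alpha,\beta).\]
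This is $(\rho,\alpha)$ unless $\alpha=-\beta$. If $-\beta$ is simple, its hook length is $\frac12$.

Fix an integer $j\geq2$. A set $\Gamma$ of weights of $\fp$ {\bf confines} $j\beta$ if every weight of $\Sym^j\fp$ in $W\cdot(j\beta)$ is a sum of $j$ elements of $\Gamma$. The set of all weights of $\fp$ always does. Say that $\beta\in\Gamma$ {\bf leads} $\Gamma$ if it maximizes
\begin{equation}\label{eqn:norm}
|j\gamma+\rho|^2-|\rho|^2=j^2|\gamma|^2+2j(\rho,\gamma)
\end{equation}
over $\gamma\in\Gamma$, and every maximizer is a long root.

\begin{Theorem}\label{thm:hook}
Let $\beta$ be a long root of $\fp$ that is positive or the negative of a simple root. Suppose that $j\geq 2$ is not a hook length of $\overline\lambda(\beta)$, and that $a>j$ boxes have hook length less than $j$. If $\beta$ leads a set that confines $j\beta$, then $H^{a-p}(X,\bigwedge^pT_X)\neq0$ for some $p\leq j$. In particular, $X$ is not global.
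\end{Theorem}

Call a shape {\bf crowded} if, for some integer $s\geq2$, it has $s+1$ boxes of hook length less than $s$. The least integer $j\geq s$ that is not a hook length then satisfies $a>j$. Below we certify crowding by listing $s+1$ such hook lengths, and $j$ is this integer unless we say otherwise.

\begin{Example}
For $Fl(k,l;n)$ with $l\geq k+2$, take $\beta=\ep_{k+1}-\ep_l$. Its shape consists of two chains, with hook lengths $1,\ldots,k$ and $1,\ldots,n-l$. Suppose $k,n-l\geq 2$, and take $j=\max(k,n-l)+1$ and $a=k+n-l$. Section~3.1 checks the last hypothesis. Hence there is cohomology in some degree $q\geq\min(k,n-l)-1$. The smallest instance is $Fl(2,4;6)$, with hook lengths $1,1,2,2$.\qed
\end{Example}

One family in type $A$ is obstructed only by a pair of roots acting together; see Proposition~\ref{prop:two}.

\subsection{Organization}
Section~2 proves Theorem~\ref{thm:hook} and applies it to the exceptional types. Section~3 proves nonvanishing in the classical types. Sections~4 and~5 prove that the varieties in the table are global, with the most delicate family last. The proof of Theorem~\ref{thm:main} concludes in Section~5.3.

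\section{Proof of Theorem~\ref{thm:hook} and the exceptional cases}

\subsection{From polyvector fields to shapes}
For a finite-dimensional $B$-module $N$, let $H^q(N)$ be the cohomology of $G\times_BN$ on $G/B$. For a $P$-module this is also its cohomology on $X$. Call $N$ {\bf acyclic} if $H^q(N)=0$ for $q>0$.

Bott's theorem \cite{Bott} says that the character $\nu$ has no cohomology if $\nu+\rho$ is singular. Otherwise $\nu=w\cdot\mu$ with $\mu$ dominant, and the cohomology is the irreducible module $V_\mu$, in degree
\[\ell(\nu):=\ell(w)=\#\{\alpha>0:(\nu+\rho,\alpha)<0\}.\]

\begin{Lemma}\label{lem:isolated}
Suppose that $\nu+\rho$ is regular, that $\ell(\nu)=a>j$, and that $\nu$ is the only weight of $\Sym^j\fp$ in $W\cdot\nu$. Then $H^{a-p}(\bigwedge^pT)\neq0$ for some $p\leq j$.
\end{Lemma}
\begin{proof}
Filter $\Sym^j\fp$ by characters. The module $V_\mu$ attached to $\nu$ occurs in their cohomology only in degree $a$, so $H^a(\Sym^j\fp)\neq0$. Now use the exact Koszul complex
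\[0\to\Sym^j\fp\to\Sym^j\fg\to\Sym^{j-1}\fg\otimes T\to\cdots\to\ext^jT\to0,\]
in which $\fg$ gives a trivial bundle.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:hook}:}
Since $(j\beta+\rho,\alpha)=(\rho,\alpha)+j(\alpha,\beta)$, the weight $j\beta+\rho$ is regular and $\ell(j\beta)=a$. Let $\nu\in W\cdot(j\beta)$ be a weight of $\Sym^j\fp$. By Lemma~\ref{lem:isolated} it suffices to show $\nu=j\beta$.

The vector $\nu+\rho$ is an average of vectors $j\gamma+\rho$ with $\gamma\in\Gamma$, and it has the same length as $j\beta+\rho$. By strict convexity, $\nu=j\gamma$ for a long root $\gamma$ with $(\rho,\gamma)=(\rho,\beta)$.

Put $x=\rho/j$, so that $\gamma+x=u(\beta+x)$ for some $u\in W$. The map $z\mapsto uz+u\beta-\gamma$ fixes $x$. It lies in the affine Weyl group of the hyperplanes $(\alpha,z)\in\mathbb Z$, because long roots are coroots. A point stabilizer in that group is generated by reflections \cite[Theorem~4.8]{Humphreys}. Hence $u$ lies in the Weyl group of the subsystem $\Phi_x=\{\alpha:(\alpha,x)\in\mathbb Z\}$.

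Let $\alpha\in\Phi_x$ be positive, so that $(\alpha,x)\geq1$. As $(\beta,x)=(\gamma,x)$ is positive or equal to $-1/j$, we have $\alpha\neq-\beta,-\gamma$. Thus $(\alpha,\beta)$ and $(\alpha,\gamma)$ are at least $-1$. So $\beta+x$ and $\gamma+x$ are both dominant for $\Phi_x$. Being conjugate under its Weyl group, they are equal.\qed

\subsection{The exceptional types}
Here $|I|\geq2$, and $\Gamma$ is the set of all weights of $\fp$.

\case{Type $E_n$:}
The diagram is the chain $1,3,4,\ldots,n$ with node $2$ joined to node $4$. We write $245$ for $\alpha_2+\alpha_4+\alpha_5$, and so on. If $P=B$, then $\beta=-\alpha_4$ leads and has hook lengths $\frac12,2,2,2$.

Otherwise let $\beta$ be a root of the Levi subgroup of greatest height. It leads $\Gamma$. It is the highest root of a connected set $J$ of at most $n-2$ nodes. Every neighbor of $J$ gives a box of hook length $1$.

\case{Case 1:} ($J$ has at least three neighbors): We have hook lengths $1,1,1$.

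\case{Case 2:} ($4\notin J$, or $J$ has one neighbor): Let $k$ be the neighbor of $J$, taken on the side of node $4$ if there are two. Let $D$ be a connected set made of $k$ and nodes orthogonal to $\beta$. Each positive root of $D$ involving $\alpha_k$ gives a box, whose hook length is less than the Coxeter number $h_D$. So the shape is crowded if the number $b$ of these roots exceeds $h_D$. This holds in every case:
\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
$J$ & $D$ & $b$ & $h_D$\\ \hline
$\{1\}$ & $\{2,\ldots,n\}$ & $\binom{n-1}2$ & $2n-4$\\
$\{3\}$, $\{1,3\}$ & $\{2,4,\ldots,n\}$ & $2(n-3)$ & $n-1$\\
$\{2\}$ & $\{1,3,\ldots,n\}$ & $3(n-3)$ & $n$\\
$\min J=k+1=5,6,7,8$ & $\{1,\ldots,k\}$ & $6,10,16,27$ & $5,8,12,18$\\
$\{2,4,\ldots,n\}$ & $\{1,3,\ldots,n-1\}$ & $2(n-3)$ & $n-1$\\
$\{1,2,3,4\}$ & $\{3,\ldots,n\}$ & $3(n-4)$ & $n-1$\\
$\{1,\ldots,5\}$, $n\geq7$ & $\{2,4,\ldots,n\}$ & $4(n-5)$ & $n-1$\\
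$\{1,\ldots,6\}$, $n=8$ & $\{1,3,\ldots,8\}$ & $12$ & $8$\\ \hline
\end{tabular}
\end{center}

\case{Case 3:} ($4\in J$ and $J$ has two neighbors): Then $J$ contains exactly one whole arm of the diagram. The following roots give boxes, and their heights certify crowding. Here $t<n$.
\begin{center}
\begin{tabular}{|l|l|}\hline
$J$ & roots\\ \hline
$\{2,4\}$ & $3,\ 5,\ 13,\ 56$\\
$\{2,4,\ldots,t\}$, $t\geq5$ & $3,\ \alpha_{t+1},\ 13,\ 34$\\
$\{2,3,4\}$ & $1,\ 5,\ 45,\ 56$\\
$\{2,3,\ldots,t\}$, $t\geq5$ & $1,\ \alpha_{t+1},\ 13,\ \alpha_t+\alpha_{t+1}$\\
$\{1,3,4\}$ & $2,\ 5,\ 56,\ 245,\ 2345,\ 2456$\\
$\{1,3,\ldots,t\}$, $5\leq t\leq n-2$ & $2,\ \alpha_{t+1},\ 24,\ \alpha_{t+1}+\alpha_{t+2}$\\
$\{1,3,\ldots,n-1\}$, $n\geq7$ & $2,\ \alpha_n,\ 24,\ 234,\ 245$\\
$\{4,\ldots,n\}$ & $2,\ 3,\ 13,\ 234,\ 1234,\ 2345$\\
$\{3,\ldots,n\}$, $n\geq7$ & $1,\ 2,\ 24,\ 245,\ 1234,\ 2456$\\ \hline
\end{tabular}
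\end{center}
What is left is $n=6$ with $J=\{1,3,4,5\}$ or $\{3,4,5,6\}$. This is the $E_6$ entry of (\ref{eqn:nine}).

\case{Type $F_4$:}
Here $(\rho,\alpha_i)=1,1,\frac12,\frac12$. Apart from $I=\{1,4\}$, we have:
\begin{center}
\begin{tabular}{|l|l|l|}\hline
unmarked nodes & $\beta$ & hook lengths\\ \hline
$\{1,2\}$ & $\alpha_1+\alpha_2$ & $1/2,\ 1,\ 2,\ 5/2$\\
$\{1\}$, $\{1,3\}$, $\{1,4\}$ & $\alpha_1$ & $1,\ 3/2,\ 2,\ 2$\\
$\{2\}$, $\{2,4\}$ & $\alpha_2$ & $1/2,\ 1,\ 1$\\
a subset of $\{3,4\}$ & $-\alpha_1$ & $1/2,\ 2,\ 5/2,\ 3,\ 3,\ 7/2$\\ \hline
\end{tabular}
\end{center}
In the first three rows $\beta$ leads by (\ref{eqn:norm}). In the last row $j\geq5$. There (\ref{eqn:norm}) equals $2j^2-2j$ for $\beta$ and is at most $j^2+2j$ for the short roots of $\fp$, so $\beta$ leads as well.

\section{Proofs of nonvanishing in the classical cases}

We use the usual coordinates $\ep_1,\ldots,\ep_n$. For $S\subseteq\{1,\ldots,n\}$ put
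\[\varphi_S(z)=\sum_{i\notin S}z_i-\sum_{i\in S}z_i\qquad\text{and}\qquad\rho_S=\sum_{i\in S}\rho_i.\]
The functional $\varphi_S$ is at most $2$ on roots.

\begin{Lemma}\label{lem:face}
Let $\varphi_S(\beta)=2$, and let $\nu\in W\cdot(j\beta)$ be a weight of $\Sym^j\fp$. Then some $\varphi_{S'}$ in the $W$-orbit of $\varphi_S$ satisfies
\[\varphi_{S'}(\nu)=2j-2(\rho_S-\rho_{S'})\qquad\text{and}\qquad\rho_{S'}\leq\rho_S.\]
If $S'=S$, then $\nu$ is a sum of $j$ roots from $\Gamma_S=\{\gamma\text{ a root of }\fp:\varphi_S(\gamma)=2\}$.
\end{Lemma}
\begin{proof}
Write $\nu+\rho=u(j\beta+\rho)$ and set $\varphi_{S'}=\varphi_S\circ u^{-1}$. This gives the equation. The rest follows because $\nu$ is a sum of $j$ weights of $\fp$.
\end{proof}

Note that $|S'|=|S|$ in type $A$, and $|S'|\equiv|S|\bmod2$ in type $D$. If $\varphi_{S'}$ is a positive multiple of the fundamental coweight of a marked node, then $\varphi_{S'}(\nu)\leq0$. We call such an $S'$ {\bf marked}. In each use below, the equation of the lemma gives $\varphi_{S'}(\nu)>0$, so a marked $S'$ cannot occur.

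\subsection{Type $A_{n-1}$}

\case{Case 1:} (consecutive elements $k<l$ of $I$ satisfy $2\leq k\leq l-2$ and $l\leq n-2$): Take $\beta=\ep_{k+1}-\ep_l$, with hook lengths $1,1,2,2$, and take $S=\{k+2,\ldots,n\}$. Then $S'=S$, and $\beta$ leads $\Gamma_S=\{\ep_{k+1}-\ep_b:k+1<b\leq l\}$.

\case{Case 2:} ($i-1,i,i+1\in I$ with $3\leq i\leq n-3$): Take $\beta=-\alpha_i$, with hook lengths $\frac12,2,2,3,3$, and take $S=\{i,i+2,\ldots,n\}$. The only other candidate for $S'$ is $\{i+1,\ldots,n\}$, which is marked. Finally $\Gamma_S=\{\beta\}$.

\smallskip
If neither case applies, then $I\subseteq\{1,k,k+1,n-1\}$ for some $k$. Such an $I$ is in the table unless the next result applies.

\begin{Proposition}\label{prop:two}
If $I=\{1,k,k+1,n-1\}$ with $3\leq k\leq n-4$, then $X$ is not global.
\end{Proposition}
\begin{proof}
Take $\rho_i=k+1-i$, and let
\[\nu=2(\ep_2-\ep_k)+2(\ep_{k+2}-\ep_{n-1}),\]
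a weight of $\Sym^4\fp$. The vector $\nu+\rho$ has one inversion in positions $1,2$, three in positions $k,k+1,k+2$, and one in positions $n-1,n$. So $\ell(\nu)=5$, and $\nu\in W\cdot(1,1,0,\ldots,0,-1,-1)$. By Lemma~\ref{lem:isolated} it suffices to show that every weight $\nu'$ of $\Sym^4\fp$ in this orbit equals $\nu$.

The positive entries of $\nu'$ sum to at most $4$, and the negative ones to at least $-4$. Also $\nu'_1+\cdots+\nu'_t\leq0$ for $t\in I$. Hence the largest entry of $\nu'+\rho$ is in a position $x\geq2$, where $\nu'_x=x\leq 4$. Likewise the smallest is in a position $y\leq n-1$, where $-4\leq\nu'_y=y-n-1\leq-2$. In particular $x\neq k+2$ and $y\neq k$.

Let $Z$ be the set of positions of the $k$ positive entries of $\nu'+\rho$. Then
\[\sum_{i\in Z}\nu'_i=2+\sum_{i\in Z}i-(1+\cdots+k).\]
This is at most $4$, and $Z\neq\{1,\ldots,k\}$ because $k\in I$. So the sum of $Z$ exceeds its least possible value by $1$ or $2$. The same holds for the positions of the $k+1$ nonnegative entries. It follows that $\nu'+\rho$ is positive before position $k$ and negative after position $k+2$, and that the signs in positions $k,k+1,k+2$ are $(-,+,0)$, $(0,-,+)$ or $(-,0,+)$.

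In the first case let $v$ be the entry in position $k$. Then $\nu'_1+\cdots+\nu'_{k+1}=2+v\leq0$, so $\nu'_k\leq-3$. Together with $\nu'_y\leq-2$, this is impossible. The second case is symmetric. In the third, $\nu'_{k+2}\geq2$ and $\nu'_k\leq-2$. This forces $x=2$, $y=n-1$ and $\nu'=\nu$.
\end{proof}

\subsection{Type $C_n$}
If $I\not\subseteq\{1,2,n\}$, then $n\geq4$ and the largest marked node $k<n$ is at least $3$.

\case{Case 1:} ($n\notin I$): Take $\beta=2\ep_{k+1}$, with hook lengths $\frac12,1,\frac32$, and take $S=\emptyset$. Then $S'=S$, and $\beta$ leads $\Gamma_S=\{\ep_a+\ep_b:a,b>k\}$.

\case{Case 2:} ($n\in I$): Take $\beta=-2\ep_n$ and $j=n-1$. The shape has $n$ boxes, with hook lengths $\frac12,\frac32,2,\ldots,\frac{n+1}2$, all less than $j$. Take $S=\{n\}$. Since $\emptyset$ is marked, $S'=S$. Here $\Gamma_S$ consists of $\beta$ and the roots $\ep_a-\ep_n$ with $k<a<n$. The quantity (\ref{eqn:norm}) is $2j^2-2j$ for $\beta$, and at most $j^2+j(n-k-1)$ for the others. As $k\geq3$, the root $\beta$ leads.

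\subsection{Types $B_n$ and $D_n$}
Let $k$ be the largest marked node that is at most $n-2$, with $k=0$ if there is none.

\case{Case 1:} ($n-1,n\notin I$ and $k\geq3$): Take $\beta=\ep_{k+1}+\ep_{k+2}$, with hook lengths $1,2,2,3,3$, and take $S=\emptyset$. Then $S'=S$, and $\beta$ is the highest root in $\Gamma_S$.

\case{Case 2:} ($n\in I$, $n-1\notin I$ and $k\geq2$): Take $\beta=\ep_{k+1}-\ep_n$ and $S=\{n\}$. The only other candidate for $S'$ is $\emptyset$, in type $B$, and it is marked. The root $\beta$ leads $\Gamma_S=\{\ep_a-\ep_n:k<a<n\}$.

The roots $\ep_i-\ep_{k+1}$ give hook lengths $1,\ldots,k$. For $i\neq k+1,n$, the root $\ep_i+\ep_n$ gives $n-i$ in type $D$ and $n-i+1$ in type $B$. In type $B$, the root $\ep_n$ gives $\frac12$. So if $k\geq3$ there are five hook lengths less than $4$. If $k=2$ there are four less than $3$, provided $n\geq6$ in type $D$ and $n\geq5$ in type $B$.

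\case{Case 3:} (type $D$, with $n-1,n\in I$ and $k\geq1$): Take $S=\{n-1\}$. The only other candidate for $S'$ is $\{n\}$, which is marked. Let $\beta$ be the highest root in
\[\Gamma_S=\{\ep_a-\ep_{n-1}:a>k,\ a\neq n-1\}.\]
If $k\leq n-3$, then $\beta=\ep_{k+1}-\ep_{n-1}$, with hook lengths $1,1,1$. If $k=n-2$, then $\beta=-\alpha_{n-1}$, with hook lengths $\frac12,2,3,3,4,4$ provided $n\geq5$.

For the full flag variety of $D_4$, use $\beta=-\alpha_2$ instead. It has hook lengths $\frac12,2,2,2$ and leads the set of all weights of $\fp$.

\case{Case 4:} (type $B$, with $n-1\in I$ and $k\geq1$): Take $S$, $\Gamma_S$ and $\beta$ as in Case~3. If $k\leq n-3$, we have hook lengths $1,1,\frac32$, and $j\geq3$ because $2$ is a hook length too. If $k=n-2$ and $n\geq5$, we have $\frac12,\frac32,2,3,4,4$, and $j\geq5$.

The other candidates for $S'$ are $\{n\}$ and $\emptyset$, for which $\varphi_{S'}(\nu)$ is $2j-2$ and $2j-3$. Both functionals are at most $1$ on the weights of $\fp$. So they can occur only if $j=3$ and $\nu=3\ep_n$. In that event we add $\ep_n$ to $\Gamma_S$, and the positive long root $\beta$ still leads.

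For $B_4$ with $I\supseteq\{1,2,3\}$, use $\beta=-\alpha_2$ instead. It has hook lengths $\frac12,2,2,\frac52$, and $j\geq4$ because $3$ is a hook length too. The only positive root that $\fp$ can have is $\ep_4$, and $j^2+j<2j^2-2j$. So $\beta$ leads the set of all weights of $\fp$.

\smallskip
Up to diagram automorphisms, each $I$ not covered by these cases is in the table or in (\ref{eqn:nine}).

\section{Proofs of vanishing by one fibration}

\subsection{A criterion}
Let $f_i\in\mathfrak b$ be a root vector of $-\alpha_i$. For $J\subseteq\Delta$, let $L_J$ be the Levi subgroup. Call a $B$-module $N$ {\bf $J$-acyclic} if it has no higher cohomology on the flag variety of $L_J$. For $\nu$ dominant on $J$, put
\[N_J[\nu]=\{v\in N_\nu:f_i^{\langle\nu,\alpha_i^\vee\rangle+1}v=0\text{ for all }i\in J\}.\]
By Frobenius reciprocity, this is the space of values at the base point of the highest weight sections of weight $\nu$ on that flag variety.

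Suppose $J$ contains all unmarked nodes, and let $Z$ be the fiber of the projection from $X$ to the flag variety with marked nodes $\Delta\setminus J$. Over $B\cap L_J$, the module $T$ is the sum of the tangent space of $Z$ and an $L_J$-module. Hence $\bigwedge T$ is $J$-acyclic whenever $Z$ is global.

\begin{Lemma}\label{lem:minus2}
Let $J=\Delta\setminus\{k\}$, and let $N$ be $J$-acyclic with $\langle\nu,\alpha_k^\vee\rangle\geq-2$ for all its weights $\nu$. Suppose that
\[N_J[\mu-\alpha_k]\subseteq f_kN_J[\mu]\]
for every dominant $\mu$ with $\langle\mu,\alpha_k^\vee\rangle=0$. Then $N$ is acyclic.
\end{Lemma}
\begin{proof}
Push forward to the flag variety with marked node $k$. By Bott's theorem, $V_\mu$ can occur in $H^q(N)$ only if $N_J[w\cdot\mu]\neq0$ for some $w$ of length $q$ such that $w\cdot\mu$ is dominant on $J$.

If $q>0$, then $\langle w(\mu+\rho),\alpha_k^\vee\rangle=-1$, so $-w^{-1}\alpha_k$ is a simple root $\alpha_i$. Put $w'=w^{-1}s_k$, so that $w'\alpha_k=\alpha_i$. For $l\neq k$, the root $w'\alpha_l$ is not $\pm\alpha_i$, and it differs from the positive root $w^{-1}\alpha_l$ by a multiple of $\alpha_i$. So it is positive. Thus $w=s_k$, $\langle\mu,\alpha_k^\vee\rangle=0$ and $w\cdot\mu=\mu-\alpha_k$.

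For such $\mu$, the multiplicities $h^q$ of $V_\mu$ satisfy
\[h^0-h^1=\dim N_J[\mu]-\dim N_J[\mu-\alpha_k].\]
Moreover $h^0$ is the dimension of the kernel of $f_k$ on $N_J[\mu]$. The hypothesis gives $h^1\leq0$.
\end{proof}

The last hypothesis is empty if all the pairings are at least $-1$. This shows that Grassmannians are global. It then shows that $X$ is global for $I=\{1,k\}$ in type $A$ and for $I=\{1,n\}$ in type $C$. Indeed, at node $k$ (respectively $n$) the fiber is a projective space, and just one weight of $T$ pairs negatively with the coroot, with value $-1$.

\subsection{The case $I=\{1,2\}$}

\begin{Proposition}\label{prop:12}
In types $B_n$, $C_n$ $(n\geq3)$ and $D_n$ $(n\geq4)$, the variety with $I=\{1,2\}$ is global.
\end{Proposition}
\begin{proof}
We apply Lemma~\ref{lem:minus2} to $N=\bigwedge T$ at node $2$. The fiber is $\mathbb P^1$. Let $S$ be the standard module of the Levi factor $H$ with nodes $3,\ldots,n$. Let $S'\subseteq S$ be the sum of the weight spaces other than $\pm\ep_3$.

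Write $e,\phi,\theta_\pm,\eta$ for root vectors of $\ep_1-\ep_2$, $\ep_1+\ep_2$, $\ep_1\pm\ep_3$, $\ep_2+\ep_3$. Let $R\subseteq N$ be the algebra generated by the copy of $S$ in $T$ with weights $\ep_1+(\text{weights of }S)$ and, in type $C$, by a root vector of $2\ep_1$. Define $R'\subseteq R$ likewise using $S'$. Up to nonzero constants, $f_2\phi=\theta_+$ and $f_2\theta_-=e$, while $f_2$ kills $e,\theta_+,\eta$ and $R'$.

Only $e$ and $\theta_+$ pair negatively with $\alpha_2^\vee$, each with value $-1$. The vectors that pair to zero are $\eta$ and the generators of $R'$. So $v\in N_J[\mu-\alpha_2]$ has one of two forms, with $u\in R'$.

\case{Case 1:} ($v=e\theta_+\eta u$, so $\mu_2=1$): As $v$ is a highest weight vector for $H$, so is $g=\theta_+u$. Put $v'=e\phi\,f_1(g)$, again a highest weight vector for $H$. We have $f_2f_1g=0$, because $f_2f_1u$ is a multiple of $\theta_+$. Hence $f_2v'$ is a nonzero constant times $e\theta_+f_1(g)$, and so a nonzero constant times $v$.

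No weight of $T$ has negative first coordinate, and $\phi f_1(g)$ has first coordinate $\mu_1-1$. Since $f_1e=0$, we get $f_1^{\mu_1}v'=0$. Thus $v'\in N_J[\mu]$.

\case{Case 2:} ($v=e\theta_+u$, so $\mu=\mu_1\ep_1$): Now $u$ is invariant under the Lie algebra of isometries of $S'$. The invariants of $\bigwedge S'$ are spanned by the powers of the symplectic form in type $C$, and by $1$ and the volume form otherwise.

If $u$ is the volume form in type $B$ or $D$, put $v'=\theta_+\theta_-u$. In the remaining cases, $u$ is congruent modulo $\theta_+\theta_-$ to an $H$-invariant $\widetilde u\in R$ of the same weight, and we put $v'=e\phi\widetilde u$. Either way, $v'$ is $H$-invariant and $f_2v'$ is a nonzero constant times $v$. The condition $f_1^{\mu_1+1}v'=0$ holds by the first coordinate.
\end{proof}

\subsection{The case $I=\{n-1,n\}$}
This case is shorter by Koszul complexes, in the manner of \cite{Weyman}.

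\begin{Proposition}\label{prop:last}
In types $B_n$ and $D_n$, the variety with $I=\{n-1,n\}$ is global.
\end{Proposition}
\begin{proof}
Let $V$ be the standard module and $Y=OG(n-1,V)$. Let $\cU$ be the tautological subbundle, $\cQ=V/\cU$ and $\cS=\cU^\perp/\cU$.

We claim that $\mathbb S_\eta\cQ\otimes\bigwedge^c\cU^*$ has no higher cohomology on $Y$, for all partitions $\eta$ and all $c$. In $Gr(n-1,V)$, the Koszul resolution of $\mathcal O_Y$ has terms $\bigwedge^t\Sym^2\cU$. These are sums of Schur functors $\mathbb S_\delta\cU$ with $\sum_s\max(\delta_s-s,0)=t$; see \cite[Chapter~2]{Weyman}. Tensoring with $\bigwedge^c\cU^*$ can only lower the $\delta_s$. In Bott's algorithm for $(\eta,\delta)$, the entry $\delta_s$ takes part in at most $\max(\delta_s-s,0)$ inversions, since $\eta\geq0$. So the $t$th term has cohomology only in degrees at most $t$. This proves the claim.

In type $D$ we have $X=Y$ and $T_X=\bigwedge^2\cQ/\bigwedge^2\cS$, where $\bigwedge^2\cS$ is trivial. So $\bigwedge^pT_X$ has a left resolution by the bundles $\bigwedge^{p-j}(\bigwedge^2\cQ)$, and the claim applies.

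In type $B$, the map $\pi:X\to Y$ is the conic bundle of isotropic lines $\mathcal L\subset\cS$. Identify $\bigwedge^2\cS$ with $\cS$. Then $T_X$ is the quotient of $\widehat T=\bigwedge^2\cQ/\mathcal L$ by a trivial line bundle, so as before it suffices to treat $\bigwedge^p\widehat T$. This has a left resolution with $j$th term $\bigwedge^{p-j}(\bigwedge^2\cQ)\otimes\mathcal L^j$.

For $j\geq1$, the only direct image of $\mathcal L^j$ is $R^1\pi_*\mathcal L^j$, a summand of $\Sym^{j-1}\cS$. The sequence $0\to\cS\to\cQ\to\cU^*\to0$ gives a right resolution of $\Sym^{j-1}\cS$ by the bundles $\Sym^{j-1-c}\cQ\otimes\bigwedge^c\cU^*$, for $0\leq c\leq j-1$. By the claim, the $j$th term has cohomology only in degrees at most $j$, as required.
\end{proof}

\subsection{Four families with a hidden $\mathfrak{sl}_2$}
The next proof uses the first fundamental theorem of invariant theory with commuting and anticommuting variables, as in R.~Howe's \cite{Howe}.

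\begin{Proposition}\label{prop:sl2}
The variety $X$ is global for $I=\{1,k,n-1\}$ in type $A_{n-1}$, for $I=\{1,n\}$ in types $B_n$ and $D_n$, and for $I=\{2,n\}$ or $\{1,2,n\}$ in type $C_n$ with $n\geq3$.
\end{Proposition}
\begin{proof}
We apply Lemma~\ref{lem:minus2} at node $k$ in type $A$, where $2\leq k\leq n-2$, and at node $n$ otherwise. Write $f$ for the lowering operator at this node, $\alpha$ for the simple root, and $L=L_J$.

In type $C$, the variety for $\{1,2,n\}$ is a $\mathbb P^1$-bundle over that for $\{2,n\}$. Its relative tangent bundle pushes forward to the adjoint module $\mathfrak{sl}_2$ of the first Levi factor. So it suffices to take $I=\{2,n\}$ and $N=\bigwedge T\otimes Y$, with $Y=\bC$ or $\mathfrak{sl}_2$. This $N$ is $J$-acyclic, by Lemma~\ref{lem:minus2} for $L$ at node $2$, where the relevant pairings are at least $-1$. Put $d=2$.

In the other types put $d=1$, $Y=\bC$ and $N=\bigwedge T$. The fiber is a product of projective spaces, so $N$ is $J$-acyclic. Superscripts $s$ run over $1,\ldots,d$.

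\case{Step 1:} (a model for sections): The module $T$ has the following root vectors.
\begin{itemize}
\item $\theta_{ij}$, of weight $\ep_i-\ep_j$ $(i\leq k<j)$ in type $A$, and $\ep_i+\ep_j$ otherwise.
\item $\sigma_i$, of weight $\ep_i$, in type $B$ only.
\item $\psi^s_j$, of weight $\ep_s-\ep_j$, for $j>d$ (and $j\leq k$ in type $A$).
\item $\psi'_j$, of weight $\ep_j-\ep_n$, for $k<j<n$, in type $A$ only.
\end{itemize}
Now regard $\psi^s_j$ as an odd variable of weight $-\ep_j$, allowing also $j\leq d$, and add even variables $x^s_i$ of weight $\ep_i$. In type $A$, likewise take odd $\psi'_j$ of weight $\ep_j$ and even $x'_j$ of weight $-\ep_j$, for $k<j\leq n$. Let $\cA$ be the free supercommutative algebra on these variables and the odd variables $\theta,\sigma$, tensored with $Y$.

The group $L$ acts on the subscripts, and an auxiliary $SL_d$ acts on the superscripts and on $Y$. The {\bf charge} of a monomial is $\#x-\#\psi$. In type $A$ it is the pair $(\#x-\#\psi,\ \#x'-\#\psi')$. Define ${\rm ev}:\cA\to N$ by
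\[x^s_i\mapsto\delta_{is},\qquad\psi^s_j\mapsto0\ \ (j\leq d),\qquad x'_j\mapsto\delta_{jn},\qquad\psi'_n\mapsto0.\]
The $SL_d$-invariants of charge zero are sections on the fiber, and ${\rm ev}$ is their value at the base point. So ${\rm ev}$ sends those that are $L$-highest of weight $\mu$ into $N_J[\mu]$.

\case{Step 2:} (the vectors to be hit): We will use this table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
type & removed indices & $\kappa$ & $c$ & $\cD$\\ \hline
$A$ & $k,k+1$ & $\psi_k\psi'_{k+1}$ & $(1,1)$ & $x'\partial_{y'}-x\partial_y$\\
$B$ & $n$ & $\psi_n$ & $1$ & $x\partial_\sigma+\sigma\partial_y+b\partial_t$\\
$C$ & $n$ & $\psi^1_n\psi^2_n$ & $2$ & $x^1\partial_{y^2}-x^2\partial_{y^1}$\\
$D$ & $n-1,n$ & $\psi_{n-1}\psi_n$ & $2$ & $x\partial_y$\\ \hline
\end{tabular}
\end{center}
The factors of $\kappa$ are the only root vectors that pair negatively with $\alpha^\vee$, and their total is $-2$. Let $v\in N_J[\mu-\alpha]$ be nonzero, with $\mu$ as in Lemma~\ref{lem:minus2}. Comparing coordinates shows that $\mu$ vanishes at the removed indices, and that $v=\kappa u$ where $u$ involves no removed index. In particular, $\mu$ is a polynomial weight: it is a partition, or in type $A$ a partition followed by a reversed negated partition.

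Use ${}^\circ$ for the objects obtained by deleting the removed indices. Then $u$ is the value of a highest weight section, of weight $\mu$, of a bundle on the smaller fiber $Z^\circ$. This bundle is $N^\circ$ twisted by the weight of $\kappa$. It is a direct sum of irreducible homogeneous bundles with dominant highest weights. The $SL_d$-invariants of charge $c$ in $\cA^\circ$ give an $L^\circ$-module of sections that generates it. By the Borel--Weil theorem, they give all its sections. Hence $u={\rm ev}(a)$ for some $SL_d$-invariant, $L^\circ$-highest $a\in\cA^\circ$ of weight $\mu$ and charge $c$.

\case{Step 3:} (contractions): Since $\mu$ is polynomial, the first fundamental theorem writes $a$ as a sum of terms in which the subscript of every $\psi$ and $\psi'$ is contracted. The contractions with $x$ and $x'$ are killed by ${\rm ev}$, so we drop them. The others are
\[y^s_i=\sum_j\theta_{ij}\psi^s_j,\qquad t=\sum_i\psi^1_iy^d_i,\qquad b=\sum_i\sigma_i\psi_i\]
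in types $B$, $C$, $D$ (with $b$ only in type $B$), and
\[y_i=\sum_j\theta_{ij}\psi'_j,\qquad y'_j=\sum_i\psi_i\theta_{ij},\qquad t=\sum_i\psi_iy_i\]
in type $A$. Let $\cF$ be the free supercommutative algebra on the symbols $\theta,\sigma,x,x',y,y',b,t$ that occur, with no removed subscripts, tensored with $Y$.

For $F\in\cF$, let $[F]\in N$ be obtained by expanding the contractions over \emph{all} indices and applying ${\rm ev}$. The extra summands are killed by $\kappa$. By complete reducibility, $v=\kappa[F]$ for some $SL_d$-invariant, $L^\circ$-highest $F$ of weight $\mu$ and charge $c$. Conversely, if $F'$ has these properties with charge zero, then its expansion is $L$-highest, and so $[F']\in N_J[\mu]$.

\case{Step 4:} (the action of $f$): In type $A$, the action on $T$ is
\[f\theta_{ij}=\delta_{ik}x'_j\psi'_{k+1}-\delta_{j,k+1}x_i\psi_k.\]
In the other types, for $i$ not removed and up to nonzero constants, it is
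\begin{align*}
B:&\quad\sigma_i\mapsto x_i\psi_n,\quad\theta_{in}\mapsto\sigma_i;\\
C:&\quad\theta_{in}\mapsto x^1_i\psi^1_n+x^2_i\psi^2_n;\\
D:&\quad\theta_{in}\mapsto x_i\psi_{n-1},\quad\theta_{i,n-1}\mapsto-x_i\psi_n.
\end{align*}
The remaining root vectors are killed. Applying this to the generators of $\cF$ gives
\[f[F']=\kappa[\cD F'],\]
where $\cD$ is the derivation in the table and $x\partial_y$ means $\sum_ix_i\partial/\partial y_i$. In types $C$ and $D$ this holds up to a nonzero constant. In type $B$ the derivation is odd, and each of its three terms carries a nonzero constant.

The derivation $\cD$ commutes with $L^\circ\times SL_d$ and raises the charge by $c$. In types $A$, $C$, $D$ it is the raising operator of a locally finite action of $\mathfrak{sl}_2$ on $\cF$, with weights $\#x+\#x'-\#y-\#y'$. In type $B$ the same is true of $\cD^2$, which is a nonzero multiple of $x\partial_y$.

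Each $y$ or $y'$ uses up a $\psi$ or a $\psi'$. So a monomial of positive total charge has positive $\mathfrak{sl}_2$-weight, and therefore lies in the image of $\cD$. By complete reducibility, $F=\cD F'$ with $F'$ invariant, $L^\circ$-highest, and of charge zero. Thus $v\in fN_J[\mu]$.
\end{proof}

\section{Proofs of vanishing by two fibrations}

Throughout, $G$ has type $A_{n-1}$, and
\[\{k,k+1\}\subseteq I\subseteq\{1,k,k+1,n-1\},\qquad2\leq k\leq n-3.\]
We write $E_{ij}$ for matrix units, so $f_i=E_{i+1,i}$. Weights have coordinate sum zero.

\subsection{Gluing two BGG complexes}
Let $J_1=\Delta\setminus\{k+1\}$, $J_2=\Delta\setminus\{k\}$ and $J_0=J_1\cap J_2$. The corresponding fibers are products of projective spaces and varieties $Fl(1,m-1;m)$. By Section~4.1, $\bigwedge T$ is acyclic for all three sets.

\begin{Lemma}\label{lem:glue}
Let $N$ have the same weights as $\bigwedge T$ and be acyclic for $J_0$, $J_1$ and $J_2$. For $\mu$ dominant, put $C=N_{J_0}[\mu]$ and $K_i=N_{J_i}[\mu]$. Then $V_\mu$ does not occur in $H^q(N)$ for $q\geq2$, and its multiplicity in $H^1(N)$ is $\dim C/(K_1+K_2)$. This is zero unless $\mu_{k+1}=0$ and $n-1\in I$.
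\end{Lemma}
\begin{proof}
By \cite{Bott} and the resolution of \cite{BGG}, the multiplicity spaces of $V_\mu$ are the cohomology of a complex $C(W)$ with terms $\bigoplus_{\ell(w)=q}N_{w\cdot\mu}$. (This complex is also the tool of \cite{LQ,HV}.) The summands with $w$ in the parabolic subgroup $W_J$ form a quotient complex $C(W_J)$, which plays the same role for $L_J$.

Take $\rho_i=k+1-i$. A weight $\nu$ of $N$ has $\nu_i\geq-1$ for $i\leq k$, and $\nu_i\leq1$ for $i\geq k+2$. So if $\nu+\rho=w(\mu+\rho)$, then each of its first $k$ entries exceeds each of its last $n-k-1$ entries. The remaining entry is either greater than all of the latter or less than all of the former. Hence $w\in W_{J_1}\cup W_{J_2}$, and
\[0\to C(W)\to C(W_{J_1})\oplus C(W_{J_2})\to C(W_{J_0})\to0\]
is exact. Its long exact sequence gives the first two assertions.

If $K_1\neq C$, then $s_k\cdot\mu$ is a weight of $N$, so $\mu_{k+1}-1\geq-1$. If $K_2\neq C$, then $s_{k+1}\cdot\mu$ is a weight of $N$. So $\mu_{k+1}+1\leq1$, and even $\mu_{k+1}+1\leq0$ if $n-1\notin I$.
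\end{proof}

\begin{Corollary}\label{cor:adjacent}
The variety $X$ is global for $I=\{k,k+1\}$ and $I=\{1,k,k+1\}$.
\end{Corollary}

\subsection{The case $I=\{1,2,3,n-1\}$}

\begin{Proposition}\label{prop:123}
The variety $Fl(1,2,3,n-1;n)$ is global for all $n\geq5$.
\end{Proposition}
\begin{proof}
Use Lemma~\ref{lem:glue} with $k=2$ and $\mu_3=0$. Besides $E_{12},E_{13},E_{23}$, the module $T$ has root vectors $\theta_{ij}=E_{ij}$ for $i\leq3<j$, and $\psi'_j=E_{jn}$ for $3<j<n$. Inside $C$ we have
\[K_1=\ker f_2^{\mu_2+1}\qquad\text{and}\qquad K_2=\ker f_3^{1-\mu_4}.\]
The third coordinate of $s_3\cdot\mu$ is $\mu_4-1$, while weights of $\bigwedge T$ have third coordinate at least $-2$. So we may assume $\mu_4\in\{-1,0\}$.

We use one standard fact twice. Let $M,M'$ be polynomial $GL_3$-modules. The weight spaces with a given coordinate zero form $GL_2$-modules $M^\circ,M'^\circ$, and
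\begin{equation}\label{eqn:extend}
\text{every $GL_2$-map $M^\circ\to M'^\circ$ extends to a $GL_3$-map $M\to M'$.}
\end{equation}
Let $V$ be the irreducible $GL_3$-module with highest weight $(\mu_1,\mu_2,0)$, and let $v_\mu$ be a highest weight vector.

\case{Case 1:} ($\mu_4=-1$): The $\psi'_j$ span a submodule of $T$. It suffices to take for $N$ the associated graded module of $\bigwedge T$ for the number of factors $\psi'$. It is acyclic for $J_0$ and $J_1$ as before. For $J_2$, apply Lemma~\ref{lem:minus2} to $L_{J_2}$ at node $3$. After removing factors on which $GL_{n-2}$ acts, only $\psi'_4$ pairs negatively with $\alpha_3^\vee$.

In $N$, the operator $f_3$ sends $\theta_{i4}$ to $-E_{i3}$ for $i=1,2$, and kills the other root vectors. The space $C$ is graded by the number of factors $E_{13},E_{23}$. Its part of positive degree is killed by $f_3^2$, so it lies in $K_2$.

Let $v\in C$ have degree zero. As $\mu_3=0$, it does not involve the index $3$. Let $R$ be the subspace of weight $(\mu_4,\ldots,\mu_n)$ in $\bigwedge(\theta,\psi')$ cut out by the conditions at the nodes $i\geq4$. It is a polynomial $GL_3$-module. Then $v$ is the value of a highest weight section on $\mathbb P^1$, so it is the image of a highest weight vector of $(\bC\oplus\mathfrak{gl}_2)\otimes R^\circ$.

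Apply (\ref{eqn:extend}) to maps $V\to R$ and $V\otimes\bC^3\to\bC^3\otimes R$. We obtain a highest weight vector of $(\bC\oplus\mathfrak{gl}_3)\otimes R$. Its image in $N$ lies in $K_1$, and has degree zero part $v$. Hence $C=K_1+K_2$.

\case{Case 2:} ($\mu_4=0$): Take $N=\bigwedge T$. Given $v\in C$, put $v^*=f_2^{\mu_2+1}v$. It suffices to find $v'\in K_2$ with $f_2^{\mu_2+1}v'=v^*$.

The weight of $v^*$ begins $(\mu_1,-1,\mu_2+1)$. So $v^*=E_{12}u$, where $u$ does not involve the index $2$. Expand $f_2^{\mu_1+2}f_1^{\mu_1-\mu_2+1}v=0$ by moving the $f_2$'s to the right. Since $f_2v^*=0$ by weight, one term survives, and it gives
\[E_{31}^{\,\mu_1-\mu_2+1}u=0.\]
Thus $u$ is the value of a highest weight section on $\mathbb P^1\times\mathbb P^{n-4}$, for the indices $\{1,3\}$ and $\{4,\ldots,n\}$, after a twist by $\ep_1-\ep_3$.

We now use the type $A$ model of Proposition~\ref{prop:sl2} with $k=3$, so that $\psi_2=E_{12}$ and $\psi_3=E_{13}$. The subscripts of the generators of $\cF$ are taken in $\{1,3\}$ and $\{5,\ldots,n\}$. Put $M=V\otimes\bC^3$, and let $m$ be the tensor product of $v_\mu$ with the third basis vector. Then $m^\circ=f_2^{\mu_2}m$ lies in $M^\circ$, the part with second coordinate zero.

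Sections twisted by $-\ep_3$ are sums of products of untwisted sections with vectors of $(\bC^2)^*$. So Steps~2 and~3 give a $GL_2$-map $\Phi:M^\circ\to\cF$ such that
\[v^*=\psi_2[\Phi(m^\circ)].\]
Its values have charge $(1,0)$ and are highest of weight $(\mu_4,\ldots,\mu_n)$ in the last indices. By Step~4, $\Phi=\cD\Phi'$, where $\Phi'$ has the same properties with charge $(0,-1)$. Extend $\Phi'$ to $M$ by (\ref{eqn:extend}).

Let $\cG$ be the free supercommutative algebra on $E_{12},E_{13},E_{23}$ and the symbols $\theta_{ij},x'_j,y_i$, for $i\leq3$ and $j\geq5$. Substitution maps $\cG$ to $N$, compatibly with $f_1$ and $f_2$. Expand $y'$ and $t$ in $\Phi'$. The values then have equal degree $r$ in $x$ and $\psi$. Lift along the $GL_3$-surjections
\[\ext^r\mathfrak{gl}_3\to\Sym^r(x)\otimes\ext^r(\psi),\qquad E_{ij}\mapsto x_i\psi_j,\]
and then reduce $\mathfrak{gl}_3$ modulo lower triangular matrices. This gives a map $\Psi:M\to\cG$ that commutes with $f_1$ and $f_2$. Modulo $E_{23}$, it agrees with $\Phi'$ evaluated at $x_i=\delta_{i1}$ and $\psi_1=0$.

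Let $Q$ be the odd derivation of $\cG$ with
\[Q\theta_{3j}=x'_j,\qquad Qy_1=E_{13},\qquad Qy_2=E_{23},\]
that kills the other generators. Then $Q^2=0$ and $[f_1,Q]=0$. On images in $N$, the operator $f_3$ acts as $\psi'_4Q$. The derivation $Q'=[f_2,Q]$ commutes with $f_2$. It sends $\theta_{2j}$ to $-x'_j$ and $y_1$ to $-E_{12}$, and kills the other generators. Hence $Q'$ acts on the evaluated generators of $\cF$ as $\psi_2\cD$.

Let $v'\in N$ be the image of $Q\Psi(m)$. This element has weight $\mu$ and charge zero, and is highest in the last indices. It is killed by $f_1^{\mu_1-\mu_2+1}$ because $m$ is. So $v'\in C$, and $v'\in K_2$ because $Q^2=0$. Since $f_2^{\mu_2+1}m=0$,
\[f_2^{\mu_2+1}Q\Psi(m)=(\mu_2+1)\,Q'\Psi(m^\circ).\]
The right side has second coordinate $-1$, so none of its monomials contains $E_{23}$. We may therefore compute it modulo $E_{23}$. Its image is
\[(\mu_2+1)\,\psi_2[\cD\Phi'(m^\circ)]=(\mu_2+1)\,v^*.\]
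Dividing $v'$ by $\mu_2+1$ finishes the proof.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
Sections~2.2 and~3 show that $X$ is not global unless $I$ is in the table or in (\ref{eqn:nine}).

Conversely, in type $A$ the table is covered, up to the diagram automorphism, by Section~4.1, Proposition~\ref{prop:sl2}, Corollary~\ref{cor:adjacent} and Proposition~\ref{prop:123}. In types $B$, $C$ and $D$ it is covered by Section~4.1 and Propositions~\ref{prop:12}, \ref{prop:last} and~\ref{prop:sl2}, except for the full flag variety of $B_3$. That variety and the full flag variety of $G_2$ are global by \cite{HV}; see also the introduction of \cite{BS}.\qed

\end{document}
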